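\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{examples}[lemma]{Examples}

\renewcommand{\phi}{\varphi}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{A short proof of the diamond theorem for profinite surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bary-Soroker, Stevenson and Zalesskii proved that a closed subgroup of infinite index in a profinite surface group of genus at least $2$ is semi-free if it contains the intersection of two normal subgroups but neither of the two. We give a short direct proof, which uses neither sparse and abundant subgroups nor the diamond theorem in infinite rank. It only requires the subgroup to contain the commutator of the two normal subgroups.
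\end{abstract}
\maketitle

\section{Introduction}
By the Nielsen--Schreier theorem, freeness of an abstract group passes to all its subgroups. Sylow subgroups show that this is false for free profinite groups, so one looks for conditions on the position of a subgroup that force it to be free; see \cite[Chapter~8]{RZ} and \cite[Chapter~25]{FJ}. One such condition is given by Haran's diamond theorem \cite{Haran} for free profinite groups of infinite rank. It was carried over to finite rank by Bary-Soroker \cite{BS}, and to semi-free groups by Bary-Soroker, Haran and Harbater \cite{BHH}.

The \'etale fundamental group of a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $0$ is a profinite surface group. Its normal subgroups were studied by Zalesskii \cite{Z} and by Ginzburg and Shusterman \cite{GS}. The diamond theorem for this group is due to Bary-Soroker, Stevenson and Zalesskii \cite{BSZ}, and our aim is to give it a short proof. Throughout, subgroups are closed and homomorphisms are continuous.

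\begin{theorem}\label{thm:free}
Let $N$ be a subgroup of a profinite surface group $\Pi$ of genus at least $2$, such that $p^\infty$ divides $[\Pi:N]$ for every prime $p$. Suppose that $\Pi$ has normal subgroups $K_1,K_2$, neither contained in $N$, with $[K_1,K_2]\leq N$. Then $N$ is free profinite of rank $\aleph_0$.
\end{theorem}

The hypothesis in \cite{BSZ} is $K_1\cap K_2\leq N$. It implies ours, because $[K_1,K_2]\leq K_1\cap K_2$.

The condition on the index is there to make $N$ projective. For an arbitrary subgroup of infinite index the conclusion is semi-freeness, which is recalled in Section~\ref{sec:surface}.

\begin{theorem}\label{thm:semifree}
Let $N$ be a subgroup of infinite index in a profinite surface group $\Pi$ of genus at least $2$. Suppose that $\Pi$ has normal subgroups $K_1,K_2$, neither contained in $N$, with $[K_1,K_2]\leq N$. Then $N$ is semi-free of rank $\aleph_0$.
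\end{theorem}

Theorem~\ref{thm:free} is deduced from this as in \cite{BSZ}: a subgroup of $\Pi$ whose index is divisible by every $p^\infty$ is projective \cite[Proposition~1.2]{Z}, and a projective semi-free group is free \cite[Theorem~3.6]{BHH}.

\begin{corollary}\label{cor:normal}
Let $N$ be a subgroup of infinite index in a profinite surface group $\Pi$ of genus at least $2$. Then $N$ is semi-free in each of the following cases.
\begin{enumerate}
\item $N$ is a proper open subgroup of a normal subgroup of $\Pi$.
\item $N$ is normal, and some nontrivial normal subgroup of $\Pi/N$ has nontrivial centralizer.
\end{enumerate}
\end{corollary}

The first case is from \cite{BSZ}. Section~\ref{sec:applications} contains examples, and explains why our proof also gives the main theorem of \cite{BS}.

The only earlier proof of the diamond theorem for $\Pi$ that we know is that of \cite{BSZ}, which follows the plan of \cite{BS}. It asks which of $N$, $NK_1$, $NK_2$ are sparse and which are abundant. In four cases it verifies a growth condition, Condition~($\diamond$), and applies an induction theorem from \cite{BHH}. The other cases are settled by results on sparse subgroups and by the diamond theorem in infinite rank.

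We keep two ideas from this earlier work. One is Haran's use of twisted wreath products. The other, from \cite{BS,BSZ}, is to apply them to open subgroups $N\leq V\leq U$ for which $[\Pi:U]$ is large, $[U:V]$ is small, and $V$ contains neither $K_1\cap U$ nor $K_2\cap U$. The main simplification is a single construction of such a pair. We take $U$ above a maximal member of infinite index in the family $\{N,NK_1,NK_2,NK_1K_2\}$. Then each $K_i$ either lies in $U$, or generates with $U$ a subgroup of bounded index. Next we solve one auxiliary embedding problem. Either its solution already solves the given problem for $N$, or its kernel, multiplied by $N$, is the required $V$. The other two ingredients are a pigeonhole argument and a commutator identity, and both are proved in full.

\section{Surface groups}\label{sec:surface}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The \textbf{profinite surface group of genus $g$} is the profinite completion of
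\[
\Big\langle x_1,y_1,\ldots,x_g,y_g \Bigm| [x_1,y_1]\cdots[x_g,y_g]=1\Big\rangle .
\]
Thus a homomorphism from it to a finite group amounts to a choice of $2g$ elements satisfying the relation. Multiplicativity of the Euler characteristic in finite covers gives the following standard fact.

\begin{fact}\label{fact:genus}
In a profinite surface group of genus $g\geq 2$, an open subgroup of index $n$ is a profinite surface group of genus $n(g-1)+1>n$.
\end{fact}

A \textbf{finite split embedding problem} (FSEP) for a profinite group $H$ is a pair $(\mu,A)$, where $\mu\colon H\to B$ is an epimorphism onto a finite group and $A$ is a finite group on which $B$ acts from the right. A \textbf{weak solution} is a homomorphism $\psi\colon H\to A\rtimes B$ that lifts $\mu$. It is a \textbf{proper solution} if it is onto, or equivalently if $A\leq \psi(H)$.

A countably generated profinite group is \textbf{semi-free} of rank $\aleph_0$ if and only if every FSEP for it has a proper solution \cite[Section~3]{BHH}. The reader may take this as the definition. Subgroups of finitely generated profinite groups are countably generated, so the criterion applies to $N$.

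\begin{lemma}\label{lem:large}
Let $\Pi$ be a profinite surface group of genus $g$, and let $(\mu\colon\Pi\to B,A)$ be a FSEP. If $g\geq |A|(|A|+|B|)$, then it has a proper solution.
\end{lemma}

\begin{remark}
With a different bound this is \cite[Lemma~2.2]{BSZ}, which is reduced to \cite[Lemma~6.1]{PSZ} by a change of generators; see also \cite[Section~3]{GS}. We keep the generators, and use instead the familiar pigeonhole argument on partial products.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Put $n=|A|$, $b_i=\mu(x_i)$ and $c_i=\mu(y_i)$, and regard $B$ as a subgroup of $A\rtimes B$. Mark at most $|B|$ indices $i$ so that the corresponding $b_i,c_i$ generate $B$. The set $\{1,\ldots,g\}$ contains $n+|B|$ disjoint intervals of $n$ consecutive integers, and at least $n$ of them have no marked index. Label $n$ such intervals as $J_a$, $a\in A$.

Fix $a\in A$ and write $J_a=\{s+1,\ldots,s+n\}$. For $0\leq j\leq n$ let
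\[
p_j=\prod_{i=s+1}^{s+j}[b_i,c_i],\qquad q_j=\prod_{i=s+1}^{s+j}[ab_i,c_i].
\]
The $n+1$ elements $q_jp_j^{-1}$ lie in $A$, so $q_jp_j^{-1}=q_kp_k^{-1}$ for some $j<k$. Then $q_j^{-1}q_k=p_j^{-1}p_k$. In other words, the nonempty interval $J_a'=\{s+j+1,\ldots,s+k\}$ satisfies
\[
\prod_{i\in J'_a}[ab_i,c_i]=\prod_{i\in J'_a}[b_i,c_i].
\]

Now send $y_i$ to $c_i$ for all $i$. Send $x_i$ to $ab_i$ if $i\in J'_a$, and to $b_i$ if $i$ lies in none of the $J'_a$. By the last equation the surface relation is preserved, so this defines a weak solution. Its image contains $B$, because nothing was changed at the marked indices. For each $a\in A$ the image also contains some $ab_i$, and hence $a$.
\end{proof}

\section{The diamond}
This section contains the proof of Theorem~\ref{thm:semifree}.

\subsection{Haran--Shapiro induction}
The twisted wreath product and the Shapiro map below are those of \cite{Haran} and \cite[Section~4]{BHH}. We need only one property of the induced solution.

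\begin{lemma}\label{lem:induction}
Let $U$ be a profinite surface group, and let $L\leq V$ be open subgroups of $U$, with $L$ normal in $U$ and $[U:L]\leq m$. Let $(\mu\colon V\to B,A)$ be a FSEP with $\mu(L)=1$. If the genus of $U$ is at least $|A|^m(|A|^m+m)$, then there is a weak solution $\psi\colon V\to A\rtimes B$ with the following property: for each $a\in A$ there is $w\in L$ such that
\begin{equation}\label{eq:w}
\psi(w)=a\qquad\text{and}\qquad \psi(w^t)=1\quad\text{for all } t\in U\smallsetminus V.
\end{equation}
In particular, $\psi(L)=A$.
\end{lemma}

\begin{proof}
Put $G=U/L$ and $G_0=V/L$. We regard $\mu$ as a map on $G_0$, and let $G_0$ act on $A$ through it. The set
\[
I=\Ind_{G_0}^G(A)=\{f\colon G\to A \mid f(\sigma\tau)=f(\sigma)^\tau \text{ for all }\sigma\in G,\ \tau\in G_0\}
\]
is a group of order at most $|A|^m$ under pointwise multiplication, and $G$ acts on it by $f^\sigma(\rho)=f(\sigma\rho)$. By Lemma~\ref{lem:large}, the quotient map $U\to G$ lifts to an epimorphism $\Psi\colon U\to I\rtimes G$. Since $f^\tau(1)=f(1)^\tau$ for $\tau\in G_0$, the map
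\[
\Sh\colon I\rtimes G_0\to A\rtimes B,\qquad f\tau\mapsto f(1)\mu(\tau),
\]
is a homomorphism. Hence $\psi=\Sh\circ\Psi|_V$ is a weak solution.

Given $a\in A$, define $f\in I$ by $f(\tau)=a^\tau$ for $\tau\in G_0$ and $f(\sigma)=1$ for $\sigma\notin G_0$. Choose $w\in U$ with $\Psi(w)=f$. Then $w\in L$ and $\psi(w)=f(1)=a$. If $t\in U\smallsetminus V$, then $\Psi(t)=\sigma h$ with $\sigma\in G\smallsetminus G_0$ and $h\in I$. So $\Psi(w^t)=h^{-1}f^\sigma h$, and $\psi(w^t)=h(1)^{-1}f(\sigma)h(1)=1$.
\end{proof}

\subsection{A double commutator}
The next lemma is a direct form of Haran's commutator argument; compare \cite[Lemma~13.7.4]{FJ}. Taking two successive commutators with an element of small support is also a classical device in proofs of simplicity.

\begin{lemma}\label{lem:commutator}
Let $U,V,L,\psi$ be as in Lemma~\ref{lem:induction}. Let $M_1,M_2$ be normal subgroups of $U$ with $[M_1:M_1\cap V]\geq 3$ and $[M_2:M_2\cap V]\geq 2$. Then $\psi(L\cap[M_1,M_2])=A$.
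\end{lemma}

\begin{proof}
Choose $k_2\in M_2\smallsetminus V$. Since $M_1$ meets at least three right cosets of $V$, there is $k_1\in M_1$ outside $V\cup Vk_2^{-1}$. Thus none of $k_1$, $k_2$, $k_1k_2$ lies in $V$. Given $a\in A$, take $w\in L$ as in \eqref{eq:w}. The element
\[
z=[[w,k_1],k_2]=(w^{k_1})^{-1}\,w\,(w^{k_2})^{-1}\,w^{k_1k_2}
\]
lies in $L$. It also lies in $[M_1,M_2]$, because $[w,k_1]\in M_1$. By \eqref{eq:w}, $\psi(z)=a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:semifree}}
We may assume that $[K_1:K_1\cap N]\geq 3$, by a reduction also made in \cite{BSZ}. Indeed, if this index is $2$, choose an open normal subgroup $K$ of $\Pi$ with $K\cap K_1\leq N$. Then $[K,K_1]\leq N$ and $[K:K\cap N]=\infty$, so we can replace the pair $(K_1,K_2)$ by $(K,K_1)$.

Let $(\mu\colon N\to B,A)$ be a FSEP for $N$. We have to find a proper solution. Every sufficiently small open normal subgroup $D$ of $\Pi$ satisfies $N\cap D\leq\ker\mu$ and
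\begin{equation}\label{eq:D}
[K_1:K_1\cap ND]\geq 3,\qquad [K_2:K_2\cap ND]\geq 2.
\end{equation}
Fix such a $D$, and extend $\mu$ to $ND$ by setting $\mu(D)=1$. Put $e=[\Pi:D]\,|A|^2$.

\step{Step 1: the choice of $U$.}
Among those of $N$, $NK_1$, $NK_2$, $NK_1K_2$ that have infinite index in $\Pi$, let $P$ be maximal under inclusion. If $K_i\not\leq P$, then $PK_i$ is a larger group from the same list, so it is open. Hence there is an integer $c\geq 1$ such that, for each $i$,
\begin{equation}\label{eq:P}
K_i\leq P\qquad\text{or}\qquad [\Pi:PK_i]\leq c.
\end{equation}
Let $D'$ be the intersection of all open subgroups of $\Pi$ of index at most $ce$. There are only finitely many of these, since $\Pi$ is finitely generated. So $D'$ is open and normal, and $D'\leq D$. Put $m=\max\{[\Pi:D'],e!\}$.

As $P$ has infinite index, it lies in an open subgroup $U$ with
\[
[\Pi:U]\geq |A|^{2m}(|A|^{2m}+m).
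\]
By Fact~\ref{fact:genus}, the genus of $U$ and of each of its open subgroups exceeds this bound. This is enough for both applications of Lemma~\ref{lem:induction} below.

\step{Step 2: the choice of $V$.}
Put $H=U\cap ND$, so that $N\leq H$. The subgroup $U\cap D'=H\cap D'$ is normal in $H$, has index at most $m$ in $H$, and is killed by $\mu$. Let $B$ act diagonally on $A\times A$. Lemma~\ref{lem:induction}, applied to the triple $(H,H,U\cap D')$ in place of $(U,V,L)$, gives a lift
\[
\phi\colon H\to (A\times A)\rtimes B
\]
of $\mu|_H$ with $\phi(U\cap D')=A\times A$. Put $V=N\ker\phi$ and $A_0=\phi(N)\cap(A\times A)$. Since $\mu(N)=B$, we have
\begin{equation}\label{eq:V}
H=V(U\cap D')\qquad\text{and}\qquad [H:V]=[A\times A:A_0].
\end{equation}

If $A_0$ projects onto one of the two factors $A$, then $\phi|_N$ followed by the corresponding projection onto $A\rtimes B$ is a proper solution, and we are done. Otherwise $A_0$ lies in a product of two proper subgroups of $A$, so
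\[
4\leq [H:V]\leq |A|^2.
\]
As $U\cap D\leq H$, it follows that
\begin{equation}\label{eq:e}
[U:V]\leq [U:V\cap D]=[U:U\cap D]\,[U\cap D:V\cap D]\leq [\Pi:D]\,[H:V]\leq e.
\end{equation}

\step{Step 3: the diamond is visible between $V$ and $U$.}
Put $M_i=K_i\cap U$. We claim that
\begin{equation}\label{eq:M}
[M_1:M_1\cap V]\geq 3,\qquad [M_2:M_2\cap V]\geq 2.
\end{equation}
Fix $i$. If $K_i\leq P$, then $M_i=K_i$, and the inequality for $M_i$ follows from \eqref{eq:D} because $V\leq ND$. If $K_i\not\leq P$, then \eqref{eq:P} and \eqref{eq:e} give
\[
[\Pi:VK_i]\leq [\Pi:UK_i]\,[U:V]\leq ce.
\]
Hence $D'\leq VK_i$, and so $H\leq VK_i$ by \eqref{eq:V}. Therefore $H=V(K_i\cap H)$, and
\[
[M_i:M_i\cap V]\geq [K_i\cap H:K_i\cap V]=[H:V]\geq 4.
\]
This proves \eqref{eq:M}.

\step{Step 4: the solution.}
Let $L$ be the normal core of $V\cap D$ in $U$. Then $\mu(L)=1$, and $[U:L]\leq e!\leq m$ by \eqref{eq:e}. Let $\psi\colon V\to A\rtimes B$ be the lift of $\mu|_V$ given by Lemma~\ref{lem:induction}. We have $[M_1,M_2]\leq[K_1,K_2]\leq N$, so \eqref{eq:M} and Lemma~\ref{lem:commutator} yield
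\[
A=\psi(L\cap [M_1,M_2])\leq\psi(N).
\]
Thus $\psi|_N$ is a proper solution. \qed

\begin{remark}
The alternative in Step~2 comes from the treatment of sparse subgroups in \cite[Section~3.3]{BSZ}: a solution that does not stay proper on $N$ produces a proper subgroup of small index containing $N$. Finiteness of the number of subgroups of a given index is used with the same alternative in \cite[Section~4.3]{BSZ}, for normal subgroups with quotient of finite rank.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Proof of Corollary~\ref{cor:normal}}
In case (1), let $K_1$ be the normal subgroup in question. Since $N$ is open in $K_1$, some open normal subgroup $K_2$ of $\Pi$ satisfies $K_1\cap K_2\leq N$. Here $K_2\not\leq N$, because $N$ is not open in $\Pi$. In case (2), let $K_1$ and $K_2$ be the preimages in $\Pi$ of the given normal subgroup and of its centralizer, which is normal too. In both cases Theorem~\ref{thm:semifree} applies. \qed

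\subsection{Some examples}
The commutator hypothesis allows $K_1=K_2$. This gives a uniform treatment of several examples that are handled by separate arguments in \cite[Section~4.3]{BSZ}.

\begin{examples}
Let $\Pi$ be a profinite surface group of genus at least $2$. A subgroup $N$ of infinite index is semi-free in each of the following cases.
\begin{enumerate}
\item $N$ is normal and $\Pi/N$ is a direct product of two nontrivial groups. Take for $K_1,K_2$ the preimages of the factors.
\item $N$ is normal and $\Pi/N$ has a nontrivial abelian normal subgroup, as when $\Pi/N\cong\mathbb Z_p$. Take for $K_1=K_2$ the preimage of that subgroup.
\item $N$ contains a term of the derived series of $\Pi$. Take for $K_1=K_2$ the last term not contained in $N$.
\end{enumerate}
\end{examples}

\subsection{Free groups of finite rank}
The proof of Theorem~\ref{thm:semifree} uses only the finite generation of $\Pi$, Fact~\ref{fact:genus} and Lemma~\ref{lem:large}. All three hold for a free profinite group of finite rank at least $2$, with rank in place of genus. Fact~\ref{fact:genus} becomes Schreier's formula. For Lemma~\ref{lem:large}, mark at most $|B|$ basis elements whose images generate $B$, and multiply the images of $|A|$ others by the elements of $A$. Subgroups of free profinite groups are projective, so the same proof gives the diamond theorem of \cite{BS}, again under the hypothesis $[K_1,K_2]\leq N$.

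\end{document}
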